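\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\vol}{vol}

\title[Filling by random walks]{Filling boundaries of coarse manifolds in arithmetic groups by random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bestvina-Eskin-Wortman that an $S$-arithmetic group over a global field is at most polynomially distorted in dimensions below $|S|$, and is undistorted in dimension one when $|S|\geq 2$.

The proof pushes a manifold toward the lattice along random walks, using one local factor for each dimension of simplex. It makes no use of parabolic subgroups, solvable groups, symmetric spaces, or buildings, and it is the same in every characteristic.
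\end{abstract}

\maketitle

This note gives a new proof of Theorem~\ref{t:main} below, which is due to Bestvina-Eskin-Wortman. We begin with the setting.

\subsection{Arithmetic groups}
Fix a global field $K$ and a finite nonempty set $S$ of places that contains the archimedean ones. We write $\OS$ for the $S$-integers and $K_v$ for the completion at a place $v$. Fix also a connected, noncommutative $K$-group $\bG\leq\SL_N$ that is absolutely almost simple and $K$-isotropic, and put
$$G_v=\bG(K_v),\qquad G=\prod_{v\in S}G_v,\qquad \Gamma=\bG(\OS).$$
We regard each $G_v$ as a subgroup of $G$, and we embed $\Gamma$ diagonally. The group $G$ carries a left-invariant metric whose bounded sets are the relatively compact sets. No other property of the metric will be needed.

\subsection{Coarse manifolds}
We use the language of \cite{BEW}. Let $M$ be a finitely triangulated $n$-manifold. A map $\Sigma$ from the vertex set of $M$ to a metric space is a \emph{coarse $n$-manifold}. Its \emph{boundary} $\partial\Sigma$ is its restriction to $\partial M$, its \emph{volume} is the size of the vertex set, and its \emph{topological type} is that of $M$. It has \emph{scale} $r$ if the two ends of each edge have images at most $r$ apart.

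\subsection{Main result}
The following is Theorem 4 of \cite{BEW}.

\begin{theorem}\label{t:main}
For every $r_1>0$ there are $r_2>0$ and a polynomial $f$ with the following property. Suppose $n<|S|$, and let $\Sigma$ be a coarse $n$-manifold in $G$ of scale $r_1$ whose boundary lies in $\Gamma$. Then $\Gamma$ contains a coarse $n$-manifold $\Sigma'$ of scale $r_2$ that has the same boundary and topological type as $\Sigma$ and satisfies $\vol(\Sigma')\leq f(\vol(\Sigma))$.

For $n=1$ this holds with a linear $f$.
\end{theorem}

\subsection{Word metrics, isoperimetric inequalities, and finiteness properties}
It is shown in \cite{BEW} that Theorem~\ref{t:main} has three quick consequences. The group $\Gamma$ is of type $F_{|S|-1}$. It satisfies polynomial isoperimetric inequalities for spheres of dimension at most $|S|-2$. And if $|S|\geq2$, it is quasi-isometrically embedded in $G$, which is a case of the theorem of Lubotzky-Mozes-Raghunathan \cite{LMR}.

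Conjecturally, Theorem~\ref{t:main} holds with a linear $f$ whenever $n$ is less than $\sum_{v\in S}\operatorname{rank}_{K_v}\bG$ \cite{BW,BEW}. We do not address this conjecture. Leuzinger-Young proved its homological form for lattices in real semisimple groups, using quantitative equidistribution of random flats \cite{LY}. Filling inequalities for other classes of arithmetic groups were obtained by Young \cite{Y}, Cesa \cite{C}, and Sauer-Weis \cite{SW}.

To our knowledge, the original proof of Theorem~\ref{t:main} has been the only one that covers all $K$, $S$, and $\bG$. That proof develops a refined reduction theory to divide $G$ into parabolic regions, proves a filling theorem for solvable groups, and uses it to reroute the manifold along the boundary of each region.

\subsection{Outline of proof}
Section~\ref{s:prelim} lists the classical facts that we quote, and Section~\ref{s:ex} illustrates the argument in an example.

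Section~\ref{s:height} describes a height function on $G$ that is decreased by a random walk in any \emph{single} factor $G_v$ (Proposition~\ref{p:height}). We construct this function in an appendix, Section~\ref{s:app}.

The main step is Proposition~\ref{p:push} in Section~\ref{s:push}. Since $n<|S|$, each of the dimensions $0,\ldots,n$ can be given its own factor of $G$. Near the barycenter of each simplex, we push the manifold along a walk in the factor given to the dimension of that simplex. Pushes that overlap take place in different factors, so they commute and their effects on height add. Height $T$ is thereby lowered to $O(\log T)$, at a cost that is polynomial in $T$. In Section~\ref{s:proof} we repeat this step until the height is bounded.

\subsection{Acknowledgement of sources}
The height function is a Margulis function, and its construction is not ours. We follow Eskin-Margulis-Mozes \cite{EMM}, Eskin-Margulis \cite{EM}, and Benoist-Quint \cite{BQ}; see \cite{BKL} for a version for $\SL_N$ over function fields. To treat all $\bG$ in all characteristics, we add an argument with invariant polynomials of the kind used by Mostow-Tamagawa \cite{MT}.

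The closest earlier work in method is \cite{LY}. It is the source of the idea of choosing a filling at random so that it has logarithmic height. Our passage from a polynomial to a linear bound in Section~\ref{s:linear} is the bootstrapping argument of \cite{LY}, with walks in place of flats. The idea of exploiting spare factors of $G$ appears in the slices of \cite{BEW}, where it is traced to Gromov. What we believe to be new is Proposition~\ref{p:push} and its iteration.

\section{Preliminaries}\label{s:prelim}

Matrices act on the right, and $K_S=\prod_{v\in S}K_v$. Logarithms have base $2$, and $a^+=\max\{a,0\}$. The number of simplices of a complex $M$ is $\#M$. We quote five facts. Only the first is needed before the appendix.

\subsection{Cell complexes}\label{f:cells}
A finite complex of convex polytopes has a simplicial subdivision with no new vertices \cite[Proposition 2.9]{RS}.

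\subsection{Mahler's criterion}\label{f:mahler}
For each neighborhood $U$ of $0$ in $K_S^N$ there is a compact set $Q\se\SL_N(K_S)$ such that every $g\in\SL_N(K_S)$ with $\OS^Ng\cap U=\{0\}$ lies in $\SL_N(\OS)Q$ \cite[Theorem 1.1]{KST}.

\subsection{Chevalley's theorem}\label{f:chevalley}
The group $\bG$ is the stabilizer of a $K$-rational line in some $K$-representation of $\SL_N$ \cite[Theorem 5.1]{B}. Having no nontrivial characters, $\bG$ is then the stabilizer of a $K$-rational vector.

\subsection{Geometric reductivity}\label{f:haboush}
If a semisimple group over an algebraically closed field fixes a nonzero vector in a finite-dimensional representation, then some homogeneous invariant polynomial of positive degree is nonzero at that vector \cite{H}. (In characteristic zero this follows from complete reducibility.)

\subsection{Null sets}\label{f:null}
A nonzero regular function on $\bG$ defined over $K_v$ vanishes only on a Haar null subset of $G_v$ \cite[\S I.2.5]{M}.

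\section{An example to keep in mind}\label{s:ex}

This section is only an illustration. Take $\Gamma=\SL_2(\mathbb{Z}[1/pq])$ for distinct primes $p$ and $q$. Then $|S|=3$, and $G$ acts on the product of a hyperbolic plane and two trees. The region far from an orbit of $\Gamma$ is essentially a union of disjoint horoballs. In each horoball, height is measured by a sum of three Busemann functions, one from each factor. At a vertex of the $(p+1)$-regular tree, one edge raises a given Busemann function and $p$ edges lower it. So a random walk in that factor alone descends at linear speed, whichever horoball it starts in. The other two factors behave in the same way.

Given a triangulated disk of height at most $T$, we will push its interior vertices in the plane, the midpoints of its interior edges in the first tree, and the centers of its triangles in the second tree. A point with coordinates $(\lambda_0,\lambda_1,\lambda_2)$ in a triangle of the barycentric subdivision, away from the boundary, walks for about $\lambda_iT$ steps in the $i$-th factor. It takes about $T$ steps in all, and that is enough to bring it down.

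\section{Height and random walks}\label{s:height}

All of the arithmetic in our proof is contained in the following statement, which is proved in Section~\ref{s:app}.

\begin{proposition}\label{p:height}
There are a continuous function $\varphi:G\to[1,\infty)$, a constant $c>0$, and for each $v\in S$ a compactly supported probability measure $\mu_v$ on $G_v$, such that
\begin{enumerate}
\item[$(i)$] $\varphi(1)=1$, and $\varphi(\gamma g)=\varphi(g)$ for $\gamma\in\Gamma$ and $g\in G$;
\item[$(ii)$] $\varphi(gb)/\varphi(g)$ is bounded as $g$ ranges over $G$ and $b$ over any given compact set;
\item[$(iii)$] each set $\{\varphi\leq R\}$ is contained in $\Gamma Q$ for some compact $Q\se G$; and
\item[$(iv)$] $\int\varphi(gs)\,d\mu_v(s)\leq\frac12\varphi(g)+c$ for all $g\in G$ and all $v\in S$.
\end{enumerate}
\end{proposition}

We call $h=\log\varphi$ the \emph{height}. The \emph{random walk in $G_v$} is $\omega(t)=s_1\cdots s_t$, where the $s_i$ are independent with law $\mu_v$ and $\omega(0)=1$. Iterating $(iv)$ gives
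\begin{equation}\label{e:walk}
\EE\,\varphi(g\,\omega(t))\leq 2^{-t}\varphi(g)+2c .
\end{equation}

\subsection{Steps and bounds}
From now on $r_1$ is fixed. Choose compact sets $B_v=B_v^{-1}\se G_v$ that contain $1$ and the support of $\mu_v$. Take them so large that $B=\prod_{v\in S}B_v$ contains the closed $r_1$-ball about $1$ and
\begin{equation}\label{e:core}
\{\varphi\leq 1+2c\}\se\Gamma B .
\end{equation}

A \emph{$B$-map} on a simplicial complex is a function $x$ from its vertices to $G$ with $x(p)^{-1}x(q)\in B$ for all adjacent $p$ and $q$. Since $B$ is a product, this condition can be checked one place at a time. Every coarse manifold of scale $r_1$ is a $B$-map. A \emph{$B$-path of length $\ell$} is a sequence $g_0,\ldots,g_\ell$ with $g_i^{-1}g_{i+1}\in B$.

Constants implied by $O(\cdot)$ depend only on the data fixed so far. For example, $(ii)$ shows that height changes by $O(1)$ at each step of a $B$-path.

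\subsection{One path for many points}
At the price of a logarithmic error, a single path lowers the heights of many points at once.

\begin{lemma}\label{l:path}
Let $v\in S$, let $Z\se G$ be finite and nonempty, and let $T$ be a positive integer. There is a $B$-path $1=\omega(0),\ldots,\omega(T-1)$ in $G_v$ such that
$$h(z\,\omega(t))\leq (h(z)-t)^++\log(|Z|T)+O(1)$$
for all $z\in Z$ and $0\leq t<T$.
\end{lemma}

\begin{proof}
Let $\omega$ be the random walk in $G_v$. By \eqref{e:walk}, each of the $|Z|T$ ratios
$$\frac{\varphi(z\,\omega(t))}{\max\{2^{-t}\varphi(z),1\}}$$
has expectation at most $1+2c$. So for some outcome their sum, and hence each one of them, is at most $(1+2c)|Z|T$. Take logarithms.
\end{proof}

\section{Pushing complexes toward $\Gamma$}\label{s:push}

This section is devoted to

\begin{proposition}\label{p:push}
There is a constant $C$ with the following property. Let $M$ be a finite simplicial complex of dimension $n<|S|$, let $L$ be a subcomplex, and let $x$ be a $B$-map on $M$ that sends the vertices of $L$ into $\Gamma$. Suppose that $h\circ x\leq T$ for an integer $T\geq2$.

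Then there are a subdivision $M'$ of $M$ in which $L$ is not subdivided, and a $B$-map $y$ on $M'$ that agrees with $x$ on $L$, such that
$$\#M'\leq T^C\,\#M\qquad\text{and}\qquad h\circ y\leq C\log T.$$
\end{proposition}

In the proof, $\sigma$ and $\sigma_i$ always denote simplices of $M$ that are not in $L$.

\subsection{The subdivision}
Let $M_1$ be the barycentric subdivision of $M$ relative to $L$. Its vertices are those of $L$ together with the barycenters $b_\sigma$. A simplex of $M_1$ is spanned by a simplex $\tau$ of $L$ and the barycenters of a chain $\sigma_0\subsetneq\cdots\subsetneq\sigma_j$ with $\tau\se\sigma_0$, where either $\tau$ or the chain may be empty. Note that $\#M_1=O(\#M)$.

Scale the barycentric coordinates of $M_1$ so that they sum to $T$, and let $t_\sigma$ be the coordinate belonging to $b_\sigma$. Cut each simplex of $M_1$ along the hyperplanes $t_\sigma=1,\ldots,T-1$, for all $\sigma$. This gives a complex of convex polytopes. Let $M'$ be a simplicial subdivision of it with no new vertices, as in~\ref{f:cells}. Every $t_\sigma$ vanishes on $L$, so $L$ is not subdivided.

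Each polytope is defined inside a simplex of $M_1$ by integer bounds on the individual coordinates. At a vertex of the polytope, all coordinates but at most one attain such a bound, so all of them are integers. A simplex of $M_1$ therefore contains at most $(T+1)^n$ vertices of $M'$, and at most $(T+1)^{n(n+1)}$ simplices. Hence $\#M'\leq T^{O(1)}\#M$.

Adjacent vertices $m$ and $m'$ of $M'$ lie in a common polytope, so
\begin{equation}\label{e:adj}
|t_\sigma(m)-t_\sigma(m')|\leq1\quad\text{for all }\sigma .
\end{equation}

\subsection{The map}
Choose distinct places $v_0,\ldots,v_n\in S$, and put $v(\sigma)=v_{\dim\sigma}$. This is where we use that $n<|S|$. For each $\sigma$, let $x_\sigma$ be the value of $x$ at some vertex of $\sigma$, and let $1=\omega_\sigma(0),\ldots,\omega_\sigma(T-1)$ be a $B$-path in $G_{v(\sigma)}$. These paths will be chosen in Section~\ref{s:choose}.

A \emph{weighted chain} is a list $\fc=(\sigma_0,t_0;\ldots;\sigma_j,t_j)$ with $j\geq 0$, $\sigma_0\subsetneq\cdots\subsetneq\sigma_j$, and $t_i\in\{1,\ldots,T\}$. The places $v(\sigma_i)$ are distinct, so we may define $y(\fc)\in G$ by
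$$y(\fc)_v=\begin{cases}
(x_{\sigma_i})_v\;\omega_{\sigma_i}(t_i-1)&\text{if }v=v(\sigma_i),\\
(x_{\sigma_0})_v&\text{if $v$ is none of the }v(\sigma_i).
\end{cases}$$
A vertex $m$ of $M'$ outside $L$ determines a weighted chain $\fc$, which lists the pairs $(\sigma,t_\sigma(m))$ with $t_\sigma(m)>0$. We set $y(m)=y(\fc)$. On $L$ we set $y=x$.

We check that $y$ is a $B$-map. Let $m$ and $m'$ be adjacent, and let $v\in S$. Suppose first that some $\sigma$ with $v(\sigma)=v$ has $t_\sigma>0$ at both $m$ and $m'$. By \eqref{e:adj}, $y(m)_v$ and $y(m')_v$ are then equal or consecutive points of the $B$-path $(x_\sigma)_v\,\omega_\sigma$.

Otherwise, by \eqref{e:adj}, every $\sigma$ with $v(\sigma)=v$ has $t_\sigma\leq1$ at both $m$ and $m'$. Let $\rho$ be a simplex of $M$ that contains $m$ and $m'$. All simplices in their weighted chains are faces of $\rho$, and $\omega_\sigma(0)=1$. So each of $y(m)_v$ and $y(m')_v$ has the form $x(p)_v$ for a vertex $p$ of $\rho$.

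In both cases $y(m)_v^{-1}y(m')_v\in B_v$, as required.

\subsection{Choosing the paths}\label{s:choose}
Let $\fc$ be a weighted chain whose last simplex is $\sigma_j=\sigma$. Let $z(\fc)$ be the value of $y$ at the chain obtained from $\fc$ by changing $t_j$ to $1$. Then
$$y(\fc)=z(\fc)\,\omega_\sigma(t_j-1),$$
and $z(\fc)$ involves only the paths of proper faces of $\sigma$. For a given $\sigma$, the points $z(\fc)$ form a set $Z_\sigma$ of size $O(T^n)$, because $\sigma$ has boundedly many faces.

We can therefore choose the paths in order of increasing dimension, taking $\omega_\sigma$ to be the path that Lemma~\ref{l:path} provides for $v(\sigma)$, $Z_\sigma$, and $T$. For every weighted chain this gives
$$h(y(\fc))\leq\big(h(z(\fc))-t_j\big)^++O(\log T).$$

If $j=0$, then $z(\fc)=x_{\sigma_0}$. If $j>0$, let $\fc'$ be $\fc$ with its last pair deleted. The points $z(\fc)$ and $y(\fc')$ differ only at $v=v(\sigma)$, where their coordinates are $(x_\sigma)_v$ and $(x_{\sigma_0})_v$. Thus $z(\fc)\in y(\fc')B$, and $h(z(\fc))\leq h(y(\fc'))+O(1)$. Since $j\leq n$, induction on $j$ yields
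\begin{equation}\label{e:sum}
h(y(\fc))\leq\big(h(x_{\sigma_0})-t_0-\cdots-t_j\big)^++O(\log T).
\end{equation}

Now let $\fc$ be the weighted chain of a vertex $m$ outside $L$. If $t_0+\cdots+t_j=T$, then the first term on the right of \eqref{e:sum} is zero. If not, then $m$ has a positive coordinate at some vertex of $L$. That vertex belongs to $\sigma_0$, so $x_{\sigma_0}\in\Gamma B$ and the first term is $O(1)$. In either case $h(y(m))=O(\log T)$. Since $h\circ y=0$ on $L$, Proposition~\ref{p:push} is proved. \qed

\section{Proof of Main Result (Theorem~\ref{t:main})}\label{s:proof}

\subsection{The polynomial bound}\label{s:poly}
We prove the first assertion for any $B$-map $x$ on an $n$-manifold $M$ that sends the vertices of $L=\partial M$ into $\Gamma$. Let $V$ be the number of vertices, so that $\#M\leq V^{n+1}$. On the components of $M$ without boundary, redefine $x$ to be constantly $1$. Every other vertex is within $V$ edges of $\partial M$, so $h\circ x=O(V)$.

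Fix an integer $T_0\geq2$ such that $C\log(T^2)\leq T$ for all $T\geq T_0$, and put $T_{i+1}=T_i^2$. Let $k\geq 0$ be least with $h\circ x\leq T_k$. Then $T_k=O(V^2)$.

Apply Proposition~\ref{p:push} with $T=T_k,T_{k-1},\ldots,T_1$ in turn. Each application lowers the height bound from $T_i$ to $T_{i-1}$. We obtain a $B$-map of height at most $T_0$ on a subdivision $M'$ of $M$. Neither the triangulation nor the map has changed on $\partial M$, and
$$\#M'\leq(T_1\cdots T_k)^C\,\#M\leq T_k^{2C}\,V^{n+1}=O(V^D),$$
where $D=\lceil4C\rceil+|S|$.

By Proposition~\ref{p:height}$(iii)$, all points of height at most $T_0$ lie within some fixed distance $r$ of $\Gamma$. Move the image of each vertex outside $\partial M$ by at most $r$ into $\Gamma$. The result is the desired $\Sigma'$, with scale $r_2=2r+\operatorname{diam}B$.

\subsection{The linear bound}\label{s:linear}
Let $n=1$, so that $|S|\geq2$. Circle components are again sent to $1$. It therefore suffices to show that if $g_0,\ldots,g_\ell$ is a $B$-path with $\ell\geq1$ and $g_0,g_\ell\in\Gamma$, then its endpoints are joined in $\Gamma$ by a path of scale $r_2$ and length $O(\ell)$.

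Choose distinct $v,v'\in S$. Write $g_i=(p_i,q_i)$, where $p_i\in G_v$ and $q_i$ lies in the product of the remaining factors. Every point $(p_i,q_j)$ is joined to $g_0$ by a $B$-path of length at most $\ell$. So all these points have height at most $T$, for some positive integer $T=O(\ell)$.

Let $\omega$ and $\omega'$ be independent random walks in $G_v$ and $G_{v'}$. Consider the points $\big(p_i\,\omega(t),\,q_j\,\omega'(t'))$ as $(i,j,t,t')$ moves in unit steps along the route
\begin{align*}
(0,0,0,0)&\to(0,0,T,0)\to(0,\ell,T,0)\to(0,\ell,T,T)\\
&\to(0,\ell,0,T)\to(\ell,\ell,0,T)\to(\ell,\ell,0,0).
\end{align*}
The index $i$ changes only while $t=0$, and $j$ changes only while $t'=0$. So these points form a $B$-path $y_0,\ldots,y_m$ from $g_0$ to $g_\ell$, with $m=4T+2\ell$. Everywhere on the route, either $(p_i,q_j)\in\Gamma$ or $t+t'\geq T$. Two applications of \eqref{e:walk} thus give
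$$\EE\,\varphi(y_k)\leq2^{-t-t'}\varphi(p_i,q_j)+4c\leq1+4c .$$
Fix an outcome with $\sum_k\varphi(y_k)=O(\ell)$.

By \eqref{e:walk} with $t=\lceil h(y_k)\rceil$, and by \eqref{e:core}, each $y_k$ is joined to some $\gamma_k\in\Gamma$ by a $B$-path of length at most $h(y_k)+2$. We take $\gamma_0=g_0$ and $\gamma_m=g_\ell$. Then $\gamma_k$ and $\gamma_{k+1}$ are joined by a $B$-path of length at most $h(y_k)+h(y_{k+1})+5$. By Section~\ref{s:poly}, they are joined in $\Gamma$ by a path of scale $r_2$ and length
$$O\big((h(y_k)+h(y_{k+1})+6)^D\big)=O\big(\varphi(y_k)+\varphi(y_{k+1})\big),$$
since $\varphi=2^h$. The concatenation of these paths has length $O(\ell)$. \qed

\section{Appendix: A Proof of Proposition~\ref{p:height}}\label{s:app}

\subsection{Covolumes of subspaces}
Normalize the absolute values of $K$ in the usual way, so that the product formula holds. Let $\Lambda$ be the exterior algebra of $K^N$, with its standard basis. On $\Lambda_v=\Lambda\otimes_K K_v$, let $\|\cdot\|_v$ be the maximum norm if $v$ is nonarchimedean, the Euclidean norm if $v$ is real, and the square of the Hermitian norm if $v$ is complex.

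For a subspace $W\se K^N$, let $w\in\Lambda$ be the wedge product of a basis, with $w=1$ if $W=0$. For $g\in G$ put
$$H(W,g)=\prod_v\|wg_v\|_v ,$$
where $v$ runs over all places of $K$ and $g_v=1$ for $v\notin S$. By the product formula, this does not depend on the basis, and $H(W,1)\geq1$. Also $H(0,g)=1$. Since $\Gamma$ preserves $\|\cdot\|_v$ for $v\notin S$, we have $H(W,\gamma g)=H(W\gamma,g)$ for $\gamma\in\Gamma$. Finally, let $\|b\|$ be the product over $S$ of the operator norms of $b_v$ on $\Lambda_v$. Then
\begin{equation}\label{e:lip}
H(W,g)\leq\|b^{-1}\|\,H(W,gb)\quad\text{for all }g,b\in G.
\end{equation}

The next two lemmas are well known.

\begin{lemma}\label{l:submod}
$H(W\cap W',g)\,H(W+W',g)\leq H(W,g)\,H(W',g)$.
\end{lemma}

\begin{proof}
Extend a basis of $W\cap W'$ to bases of $W$ and of $W'$. It then suffices to show, for decomposable $w_0,w_1,w_2\in\Lambda_v$ with $w_0\neq0$, that
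$$\|w_0\|_v\,\|w_0\wedge w_1\wedge w_2\|_v\leq\|w_0\wedge w_1\|_v\,\|w_0\wedge w_2\|_v .$$
The linear isometries of $K_v^N$ preserve $\|\cdot\|_v$ and act transitively on subspaces of each dimension. So after scaling we may assume $w_0=e_1\wedge\cdots\wedge e_i$. We may then take the factors of $w_1$ and $w_2$ in the span of $e_{i+1},\ldots,e_N$. The claim becomes $\|w_1\wedge w_2\|_v\leq\|w_1\|_v\|w_2\|_v$. This is the Hadamard-Fischer inequality if $v$ is archimedean, and it follows from the ultrametric inequality otherwise.
\end{proof}

\begin{lemma}\label{l:mahler}
For each $\varepsilon>0$ there is a compact set $Q'\se G$ such that if $g\in G$ and $H(W,g)\geq\varepsilon$ for all lines $W$, then $g\in\Gamma Q'$.
\end{lemma}

\begin{proof}
For nonzero $\xi\in\OS^N$ we have $\prod_{v\in S}\|\xi g_v\|_v\geq H(K\xi,g)\geq\varepsilon$. By~\ref{f:mahler}, $g=\lambda b$ with $\lambda\in\SL_N(\OS)$ and $b$ in a compact set $Q$ that depends only on $\varepsilon$.

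Let $e$ be a $K$-rational vector with stabilizer $\bG$, as in~\ref{f:chevalley}. Then $e\lambda=eb^{-1}\in eQ^{-1}$. The orbit $e\,\SL_N(\OS)$ has coordinates in a fixed fractional ideal of $\OS$, so it meets the compact set $eQ^{-1}$ in finitely many points $e\lambda_1,\ldots,e\lambda_k$, with $\lambda_i\in\SL_N(\OS)$. Hence $\lambda\in\Gamma\lambda_i$ for some $i$, and we can take $Q'=G\cap\bigcup_i\lambda_iQ$.
\end{proof}

\subsection{Expanding short vectors}
Let $\cN$ be the null cone of $\Lambda$, that is, the common zero locus of the homogeneous $\bG$-invariant polynomials of positive degree. Taking invariants commutes with field extension. So by Hilbert's basis theorem, $\cN$ is cut out by finitely many such polynomials with coefficients in $K$. Each $\cN(K_v)$ is a closed $G_v$-invariant cone, and by~\ref{f:haboush} it contains no nonzero vector fixed by $\bG$. We call a subspace $W\se K^N$ \emph{null} if its wedge $w$ lies in $\cN$.

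\begin{lemma}\label{l:null}
There is $\varepsilon_0>0$ such that $H(W,g)\geq\varepsilon_0$ for all $g\in G$ and all $W$ that are not null.
\end{lemma}

\begin{proof}
One of our finitely many polynomials, say $P$ of degree $d$, has $P(w)\neq0$. There are constants $C_v$ that depend only on $P$, almost all equal to $1$, with $|P(\cdot)|_v\leq C_v\|\cdot\|_v^d$ on $\Lambda_v$. By the product formula and the invariance of $P$,
\[1=\prod_v|P(w)|_v=\prod_v|P(wg_v)|_v\leq\Big(\prod_vC_v\Big)H(W,g)^d.\qedhere\]
\end{proof}

\begin{lemma}\label{l:expand}
For each $\varepsilon>0$ there are $\delta>0$ and compactly supported probability measures $\mu_v$ on $G_v$ such that
$$\int\|ws\|_v^{-\delta}\,d\mu_v(s)\leq\varepsilon\,\|w\|_v^{-\delta}$$
for all $v\in S$ and all nonzero $w\in\cN(K_v)$.
\end{lemma}

\begin{proof}
By scaling, we need only consider $w$ with $\|w\|_v=1$. Since $\bG$ is $K$-isotropic, it has a nontrivial cocharacter $\chi$ defined over $K$. Let $\pi$ be the projection of $\Lambda$ onto the sum of the positive weight spaces of $\chi$, along the other weight spaces.

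We claim that $u\mapsto\pi(wu)$ is not identically zero on $\bG$. If it were, then $\chi$ would have no positive weight on the span of the orbit $w\bG$, taken over an algebraic closure of $K_v$. As $\bG$ acts on this span with determinant $1$, all weights would be zero. The kernel of the action would then be an infinite closed normal subgroup, hence all of $\bG$. But $\bG$ does not fix $w$.

Now let $u$ be random, distributed by normalized Haar measure on a compact neighborhood of $1$ in $G_v$. By the claim and~\ref{f:null}, $\pi(wu)\neq0$ almost surely. Let $p(\theta)$ be the supremum, over $v\in S$ and unit vectors $w\in\cN(K_v)$, of the probability that $\|\pi(wu)\|_v<\theta$.

Then $p(\theta)\to0$ as $\theta\to0$. Otherwise, by compactness, there would be a place $v$, unit vectors $w_i\to w$ in $\cN(K_v)$, and $\theta_i\to0$ such that the events $\|\pi(w_iu)\|_v<\theta_i$ have probabilities bounded away from zero. With positive probability infinitely many of them would occur, and that forces $\pi(wu)=0$.

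Let $a_v\in G_v$ be the image under $\chi$ of a scalar of absolute value at least $4$. There is a constant $\kappa\geq1$ such that for all $v\in S$, all unit vectors $w$, all $u$ in the chosen neighborhood, and all integers $t\geq1$,
$$\|wua_v^t\|_v\geq2^{-\kappa t}\qquad\text{and}\qquad\|wua_v^t\|_v\geq\kappa^{-1}4^t\,\|\pi(wu)\|_v .$$
The first bound comes from operator norms, and the second from computing in a basis of weight vectors. By the second, $\|wua_v^t\|_v\geq2^t$ except with probability at most $p(\kappa2^{-t})$. So for any $A>0$,
$$\EE\,\|wua_v^t\|_v^{-A/t}\leq2^{-A}+2^{\kappa A}\,p(\kappa2^{-t}).$$
Choose $A$, and then $t$, so that each term on the right is at most $\varepsilon/2$. Let $\delta=A/t$, and let $\mu_v$ be the law of $ua_v^t$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:height}}
Take $\delta$ and the $\mu_v$ from Lemma~\ref{l:expand} with $\varepsilon=\frac1{4(N+1)}$. Let $\beta\geq1$ be an upper bound for $\|s^{-1}\|^\delta$ on the supports of the $\mu_v$. For a subspace $W\se K^N$ of dimension $i$, put
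$$\varphi_W(g)=(5\beta)^{-i(N-i)}H(W,g)^{-\delta},$$
and let $\varphi=\sup_W\varphi_W$.

The zero subspace shows that $\varphi\geq1$, and $H(W,1)\geq1$ shows that $\varphi(1)=1$. Since $\Gamma$ permutes the subspaces, $(i)$ holds. By \eqref{e:lip} we have $\varphi(gb)\leq\|b^{-1}\|^\delta\varphi(g)$, so $\varphi$ is finite and continuous and satisfies $(ii)$. Part $(iii)$ follows from Lemma~\ref{l:mahler}.

For $(iv)$, fix $g$, and call $W$ \emph{leading} if $\varphi_W(g)\geq\varphi(g)/(4\beta)$. There is at most one leading subspace of each dimension. Indeed, suppose that $W\neq W'$ are leading and of dimension $i$. Their intersection and sum have dimensions $i-j$ and $i+j$ for some $j\geq1$, and Lemma~\ref{l:submod} gives the contradiction
$$\varphi(g)^2\geq\varphi_{W\cap W'}(g)\,\varphi_{W+W'}(g)\geq(5\beta)^{2j^2}\varphi_W(g)\,\varphi_{W'}(g)\geq\tfrac{25}{16}\,\varphi(g)^2 .$$

Let $s$ lie in the support of $\mu_v$, and put $c=\varepsilon_0^{-\delta}$. If $W$ is not leading, then $\varphi_W(gs)\leq\beta\varphi_W(g)\leq\varphi(g)/4$ by \eqref{e:lip}. If $W$ is not null, then $\varphi_W(gs)\leq c$ by Lemma~\ref{l:null}. Hence
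$$\varphi(gs)\leq\tfrac14\varphi(g)+c+\sum_W\varphi_W(gs),$$
where the sum is over the at most $N+1$ subspaces that are both leading and null.

Multiplication by $s$ changes only the factor of $H(W,g)$ at $v$. So Lemma~\ref{l:expand}, applied to $wg_v\in\cN(K_v)$, bounds the $\mu_v$-integral of each term of the sum by $\varepsilon\varphi_W(g)\leq\varepsilon\varphi(g)$. The sum therefore contributes at most $\varphi(g)/4$, and $(iv)$ follows. \qed

\begin{thebibliography}{EMM}

\bibitem[BKL]{BKL} Bang, G., Kim, T., and Lim, S., \emph{Singular systems of linear forms over global function fields.} arXiv:2404.07752.

\bibitem[BQ]{BQ} Benoist, Y., and Quint, J.-F., \emph{Random walks on finite volume homogeneous spaces.} Invent. Math. {\bf 187} (2012), 37--59.

\bibitem[BEW]{BEW} Bestvina, M., Eskin, A., and Wortman, K., \emph{Filling boundaries of coarse manifolds in semisimple and solvable arithmetic groups.} J. Eur. Math. Soc. {\bf 15} (2013), 2165--2195.

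\bibitem[B]{B} Borel, A., \emph{Linear algebraic groups.} Second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BW]{BW} Bux, K.-U., and Wortman, K., \emph{Finiteness properties of arithmetic groups over function fields.} Invent. Math. {\bf 167} (2007), 355--378.

\bibitem[C]{C} Cesa, M., \emph{Dehn functions of higher rank arithmetic groups of type $A_n$ in products of simple Lie groups.} arXiv:1510.06429.

\bibitem[EM]{EM} Eskin, A., and Margulis, G., \emph{Recurrence properties of random walks on finite volume homogeneous manifolds.} In Random walks and geometry, de Gruyter, 2004, 431--444.

\bibitem[EMM]{EMM} Eskin, A., Margulis, G., and Mozes, S., \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture.} Ann. of Math. {\bf 147} (1998), 93--141.

\bibitem[H]{H} Haboush, W., \emph{Reductive groups are geometrically reductive.} Ann. of Math. {\bf 102} (1975), 67--83.

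\bibitem[KST]{KST} Kleinbock, D., Shi, R., and Tomanov, G., \emph{$S$-adic version of Minkowski's geometry of numbers and Mahler's compactness criterion.} J. Number Theory {\bf 174} (2017), 150--163.

\bibitem[LY]{LY} Leuzinger, E., and Young, R., \emph{Filling functions of arithmetic groups.} Ann. of Math. {\bf 193} (2021), 733--792.

\bibitem[LMR]{LMR} Lubotzky, A., Mozes, S., and Raghunathan, M. S., \emph{The word and Riemannian metrics on lattices of semisimple groups.} Publ. Math. IH\'ES {\bf 91} (2000), 5--53.

\bibitem[M]{M} Margulis, G., \emph{Discrete subgroups of semisimple Lie groups.} Springer, 1991.

\bibitem[MT]{MT} Mostow, G. D., and Tamagawa, T., \emph{On the compactness of arithmetically defined homogeneous spaces.} Ann. of Math. {\bf 76} (1962), 446--463.

\bibitem[RS]{RS} Rourke, C., and Sanderson, B., \emph{Introduction to piecewise-linear topology.} Springer, 1972.

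\bibitem[SW]{SW} Sauer, R., and Weis, J., \emph{Polynomial homological Dehn functions from non-proper actions.} arXiv:2606.25897.

\bibitem[Y]{Y} Young, R., \emph{Lipschitz connectivity and filling invariants in solvable groups and buildings.} Geom. Topol. {\bf 18} (2014), 2375--2417.

\end{thebibliography}

\end{document}
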